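\documentclass[11pt,letterpaper]{article}
\usepackage{mathpazo,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\fc}{\trianglelefteq}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Fc}{\mathsf{Fc}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}
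\newcommand{\FilH}{F\!H}
\newcommand{\TarH}{T\!H}
\newcommand{\GraH}{G\!H}
\newcommand{\Ct}{\widetilde{C}}

\title{A Hodge--Tarski Theorem in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper extends the fixed point theorem of Ghrist and Riess for cellular sheaves of lattices from degree zero to all degrees. We construct a functorial cohomology, invariant under subdivision and homotopy, and a Laplacian whose fixed points are that cohomology. In positive degree the Laplacian acts on data attached to cycles. Data attached to cells cannot suffice: a subdivision-invariant functor to finite lattices that detects a sphere has, on a wedge of $n$ spheres, at least as many elements as $\FF_2^n$ has subspaces. Our cohomology attains this bound exactly. We also determine the exact worst-case convergence time in degree zero.
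\end{abstract}

% ======================================================================
\section{Introduction}
% ======================================================================

The aim of this paper is a Hodge theorem for sheaves of lattices that holds in every degree. For a cellular sheaf $\F$ of lattices and Galois connections on a cell complex $X$, Ghrist and Riess \cite{GR} introduced the Tarski Laplacian $L$ and proved that
\begin{equation}\label{eq:GR}
\Fix(\id\wedge L)=\Gamma(X;\F).
\end{equation}
The left side comes from diffusion on a particular cell structure, and the right side is a topological invariant. For sheaves of inner product spaces there is such an identity in each degree \cite{HG}. For lattices, both sides of it have to be found.

\subsection{Contributions}

We define the cohomology first, by topological means, and then show that diffusion computes it. The construction depends on a field $\K$, which plays no role in degree zero.
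\begin{enumerate}
\item In \S\ref{sec:filters}, we define the \define{filter cohomology} $\FilH^k(X;\F)$ of any cellular sheaf of complete lattices, and show that $\FilH^0=\Gamma$.
\item In \S\ref{sec:invariance}, we prove that it is functorial and invariant under subdivision and homotopy.
\item In \S\ref{sec:constant}, we compute it for constant sheaves. For the two-element lattice on a finite connected complex it is the lattice of subspaces of $H^k(X;\K)$. Its values on all other sheaves are determined by a universal property.
\item In \S\ref{sec:laplacian}--\ref{sec:FPT}, we define the \define{cycle Laplacian} $\Delta_k$ and prove the main result, Theorem~\ref{thm:main}:
\[
\Fix(\Delta_k)\cong \FilH^k(X;\F)\qquad\text{for all }k\ge 0 .
\]
Here $\Delta_0=\id\wedge L$, so the case $k=0$ is \eqref{eq:GR}.
\item In \S\ref{sec:flow}, we prove convergence of the harmonic flow and compute its limit by linear algebra of polynomial size. In degree zero we find the optimal bound on the number of iterations, a question raised in \cite[\S3.4]{GR}.
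\item In \S\ref{sec:optimal}, we disprove the most optimistic extension of \eqref{eq:GR}. For $k\geq1$, no operator on the cellular cochains can have as its fixed points a functorial, subdivision-invariant theory that distinguishes the $k$-sphere from a point. This follows from a lower bound on the size of such a theory, which $\FilH^k$ attains.
\end{enumerate}
Table~\ref{table} in \S\ref{sec:summary} compares the new theory with those of \cite{GR}.

\subsection{Motivations}

The identity \eqref{eq:GR} has been extended to asynchronous updates \cite{RG}, developed for multi-agent systems \cite{Riess}, and generalized to weighted sections of sheaves of quantale-enriched categories \cite{GLNR}. These fixed point theorems all concern degree zero.

Higher cohomologies are proposed in \cite{GR}. The Tarski cohomology $\TarH^k$ is by definition a fixed point set, and it is not a topological invariant. On a $k$-dimensional complex it is the entire lattice of $k$-cochains, which grows under subdivision. The Grandis cohomology $\GraH^k$, based on \cite{Grandis}, is an invariant, but it requires a sheaf of vector spaces as input and differs from $\Gamma$ in degree zero.

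Lattices are semimodules over the Boolean semiring, and semimodules have homological theories of their own. These include the directed theory of Krishnan on graphs \cite{Krishnan} and the homological algebra of Connes and Consani \cite{CC}. Jun \cite{Jun}, following Patchkoria, splits the \v{C}ech coboundary into parts $d^\pm$ and identifies cocycles $x,y$ when $x+d^+u+d^-v=y+d^+v+d^-u$ for some $u,v$. For a constant sheaf of lattices, the choice $u=v=1$ identifies all cocycles of positive degree. This collapse is the basic difficulty with idempotent coefficients.

Our construction borrows several ideas. The complex $D\F$ below is the cellular form of the display space of a cosheaf \cite{Funk}. Treating cycles as the points of a space goes back at least to Almgren \cite{Almgren}. For constant coefficients, our classes are, up to reversal of order, lattice-valued fuzzy subspaces \cite{KL} of a homology group. Perera-Lago, Torras-Casas and Gonzalez-Diaz \cite{PTG} have recently developed a fuzzy simplicial homology with values in a single lattice.

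% ======================================================================
\section{Background}
% ======================================================================

\subsection{Lattices and Connections}

All lattices are complete, with order $\preceq$, least element $0$ and greatest element $1$. A \define{connection} $f:\M\to\M'$ is a pair of maps $f_\bullet:\M\to\M'$ and $f^\bullet:\M'\to\M$ with
\[
f_\bullet(x)\preceq y\iff x\preceq f^\bullet(y).
\]
The lower adjoints $f_\bullet$ are exactly the maps preserving all joins, and the upper adjoints $f^\bullet$ are exactly those preserving all meets. We order the set $\Hom(\M,\M')$ of connections by comparing lower adjoints pointwise. Completeness loses nothing in \eqref{eq:GR}, since connections of bounded lattices extend uniquely to their Dedekind--MacNeille completions.

We write $\two=\{0\prec1\}$, and $\Gr(V)$ for the lattice of subspaces of a vector space $V$. A subset $U\subseteq\M$ is a \define{principal upset} ${\uparrow}x=\{m:x\preceq m\}$ if and only if, for every family $(m_i)_{i\in I}$,
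\begin{equation}\label{eq:principal}
\textstyle\bigwedge_i m_i\in U\iff m_i\in U\text{ for all }i\in I .
\end{equation}
The empty family is included.

\subsection{Cellular Sheaves}

A \define{complex} $X$ is a regular CW complex, with face poset $(\Fc(X),\fc)$ and closed cells $\bar\sigma$. Connected complexes are nonempty. A \define{map of complexes} is an order-preserving map of face posets; it acts on homology through the barycentric subdivisions. Simplicial maps are examples, as is the map sending a cell of a subdivision to the cell that contains it. Homology has coefficients in the fixed field $\K$.

A \define{sheaf} $\F$ on $X$ is a functor from $\Fc(X)$ to lattices and connections \cite{Curry,GR}. It has stalks $\F_\sigma$ and restrictions $\F_{\rho\fc\sigma}$. Its \define{cellular cochains} are $C^k(X;\F)=\prod_{\dim\sigma=k}\F_\sigma$. Its \define{global sections} $\Gamma(X;\F)$ are the families $(s_\sigma)$ with $(\F_{\rho\fc\sigma})_\bullet s_\rho=s_\sigma$. Equivalently, they are the $0$-cochains whose two restrictions to each edge agree. The \define{Tarski Laplacian} on $C^0(X;\F)$ is
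\[
(L\x)_v=\bigwedge_{e}(\F_{v\fc e})^\bullet\Big(\bigwedge_{w}(\F_{w\fc e})_\bullet x_w\Big),
\]
where $e$ runs over the edges at $v$ and $w$ over the endpoints of $e$.

A \define{morphism of pairs} $(X,\F)\to(X',\F')$ consists of a map $f:X'\to X$ and connections $\varphi_\sigma:\F_{f\sigma}\to\F'_\sigma$ that commute with the restrictions. The basic case is $\F'=f^*\F=\F\circ f$ with $\varphi=\id$.

\subsection{Complexes over a Base}

A \define{complex over $X$} is a functor $Y:\Fc(X)^{\mathrm{op}}\to\mathsf{Set}$. Its cells are the pairs $(\sigma,y)$ with $y\in Y_\sigma$, and the faces of $(\sigma,y)$ are the pairs $(\rho,y|_\rho)$ for $\rho\fc\sigma$. Thus $Y$ is a complex glued from copies of closed cells of $X$. A \define{morphism over $X$} is a natural transformation. It carries each closed cell isomorphically onto a closed cell.

The \define{total complex} $D\F$ is the complex over $X$ formed by the sets $\F_\sigma$ and the upper adjoints $(\F_{\rho\fc\sigma})^\bullet$. For any $Y$ over $X$, put
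\[
\F(Y)=\{\text{morphisms }m:Y\to D\F\text{ over }X\}.
\]
Such an $m$ labels each cell over $\sigma$ by an element of $\F_\sigma$, compatibly with the upper adjoints. These preserve meets, so $\F(Y)$ is a complete lattice with cellwise meets. A morphism $g:Y\to W$ over $X$ gives a meet-preserving map $g^\bullet(n)=n\circ g$, and hence a connection $(g_\bullet,g^\bullet):\F(Y)\to\F(W)$. This extends the sheaf: $\F(\bar\sigma)=\F_\sigma$, and the inclusion $\bar\rho\subseteq\bar\sigma$ induces $\F_{\rho\fc\sigma}$. We reserve $g_*$ for the map on homology.

% ======================================================================
\section{Filter Cohomology}
% ======================================================================

\subsection{Definition and Properties}\label{sec:filters}

For a complex $E$, let
\[
h_k(E)=\coprod_{C}H_k(C)
\]
be the disjoint union over the components $C$ of $E$. Maps of complexes act on $h_k$. For a set $I$, let $\F^I$ be the stalkwise power of $\F$. The coordinate projections and the meet are morphisms over $X$,
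\[
\pi_i,\ \mu:\ D(\F^I)\longrightarrow D\F .
\]
When $I=\emptyset$ we have $D(\F^I)=X$, and $\mu$ embeds $X$ as the \define{top copy} $\{(\sigma,1)\}$.

\begin{definition}
A \define{$k$-filter} of $\F$ is a subset $N\subseteq h_k(D\F)$ such that
\begin{itemize}
\item[(F1)] $N\cap H_k(C)$ is a linear subspace for each component $C$ of $D\F$;
\item[(F2)] for every set $I$ and every $\alpha\in h_k(D(\F^I))$,
\[
\mu_*\alpha\in N\iff (\pi_i)_*\alpha\in N\text{ for all }i\in I.
\]
\end{itemize}
The \define{filter cohomology} $\FilH^k(X;\F)$ is the set of $k$-filters, ordered by reverse inclusion.
\end{definition}

An intersection of filters is a filter. Hence $\FilH^k(X;\F)$ is a complete lattice whose joins are intersections. It has a single element when $k>\dim X$.

\begin{lemma}\label{lem:criterion}
A set $N$ satisfying {\rm(F1)} is a filter if and only if
\[
\{m\in\F(Y):m_*\alpha\in N\}
\]
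is a principal upset for every finite connected $Y$ over $X$ and every $\alpha\in H_k(Y)$. If the stalks are finite, it suffices to check {\rm(F2)} for $|I|\in\{0,2\}$.
\end{lemma}
\begin{proof}
A family $(m_i)_{i\in I}$ in $\F(Y)$ is the same as a morphism $Y\to D(\F^I)$, and each element of $h_k(D(\F^I))$ comes from a finite connected subcomplex. So (F2) for $I$ is equivalent to \eqref{eq:principal} for $I$-indexed families and all the displayed sets. If the stalks are finite, so is $\F(Y)$, and \eqref{eq:principal} follows from its nullary and binary cases.
\end{proof}

\begin{proposition}\label{prop:zero}
$\FilH^0(X;\F)\cong\Gamma(X;\F)$.
\end{proposition}
\begin{proof}
Since $H_0(C)=\K$, a set satisfying (F1) amounts to a union $U$ of components of $D\F$, namely those with $H_0(C)\subseteq N$. By \eqref{eq:principal}, condition (F2) says that the fiber of $U$ over each $\sigma$ has the form ${\uparrow}s_\sigma$. A set of cells with these fibers is a union of components exactly when
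\[
s_\sigma\preceq m\iff s_\rho\preceq(\F_{\rho\fc\sigma})^\bullet m
\]
for all $\rho\fc\sigma$ and $m\in\F_\sigma$. By adjunction, this says that $s_\sigma=(\F_{\rho\fc\sigma})_\bullet s_\rho$. Reverse inclusion of the sets $U$ is the order on sections.
\end{proof}

\subsection{Invariance}\label{sec:invariance}

Let $(f,\varphi):(X,\F)\to(X',\F')$ be a morphism of pairs. The formula
\[
u(\sigma,m)=(f\sigma,\varphi_\sigma^\bullet m)
\]
defines a map of complexes $u:D\F'\to D\F$. Applied coordinatewise, it defines maps $u_I:D(\F'^I)\to D(\F^I)$. These commute with the $\pi_i$, and they commute with $\mu$ because $\varphi_\sigma^\bullet$ preserves meets. Therefore $N\mapsto u_*^{-1}N$ sends filters to filters. It preserves intersections, so it defines a connection
\[
\FilH^k(X;\F)\longrightarrow\FilH^k(X';\F').
\]
This makes $\FilH^k$ a functor on pairs. The next proof is the usual one for the homological form of Quillen's fiber lemma \cite{Quillen}.

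\begin{theorem}\label{thm:invariance}
Let $f:X'\to X$ be a map such that $f^{-1}(\bar\sigma)$ has the homology of a point for every cell $\sigma$. Then $\FilH^k(X;\F)\to\FilH^k(X';f^*\F)$ is an isomorphism for all $\F$ and $k$.
\end{theorem}
\begin{proof}
Fix $I$. We claim that $u_I^{-1}(A)\to A$ is a homology isomorphism for every finite subcomplex $A\subseteq D(\F^I)$. This is clear for $A=\emptyset$. If $A$ is the closure of a cell $(\sigma,m)$, then $u_I^{-1}(A)$ has exactly one cell over each cell of $f^{-1}(\bar\sigma)$ and is isomorphic to that complex, so the hypothesis applies. Otherwise choose a maximal cell $c$ and write $A=(A\setminus c)\cup\bar c$. Both pieces and their intersection have fewer cells than $A$. The claim follows by induction, using Mayer--Vietoris and the five lemma.

By passing to the direct limit, $u_I$ is a homology isomorphism. It is therefore bijective on components and on $h_k$. These bijections commute with $\pi_i$ and $\mu$, so $N$ is a filter if and only if $u_*^{-1}N$ is.
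\end{proof}

\begin{corollary}
Filter cohomology is unchanged by pulling back to a subdivision of $X$ or to $X\times[0,1]$. In the latter case, the two ends of the cylinder induce the same connection.
\end{corollary}
\begin{proof}
In both cases the preimages of closed cells are balls. Each end of the cylinder induces the inverse of the isomorphism induced by the projection.
\end{proof}

\subsection{Constant Sheaves and Universality}\label{sec:constant}

For a subcomplex $Z\subseteq X$ and a lattice $\M$, let $\M_Z$ be the sheaf that is constant with value $\M$ on $Z$ and has one-element stalks elsewhere. We abbreviate $\M_X$ to $\M$.

\begin{proposition}\label{prop:constant}
If $Z$ is connected, then
\[
\FilH^k(X;\M_Z)\cong\Hom\big(\Gr(H_k(Z)),\M\big).
\]
In particular, $\FilH^k(X;\two)\cong\Gr(H^k(X;\K))$ for finite connected $X$.
\end{proposition}
\begin{proof}
The total complex is the disjoint union of the top copy of $X$ and the complexes $Z\times\{m\}$ for $m\ne1$. The same description holds with $\M^I$ in place of $\M$. By (F2) for $I=\emptyset$, a filter contains all classes of the top copy. It is thus given by subspaces $N_m\subseteq H_k(Z)$ for $m\neq 1$. Put $N_1=H_k(Z)$. Then (F2) says exactly that $N_{\bigwedge m_i}=\bigcap N_{m_i}$, that is, $m\mapsto N_m$ is the upper adjoint of a connection. For $\M=\two$ this is the choice of one subspace $N_0$, which we send to its annihilator.
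\end{proof}

So $\FilH^k(X;\two)$ agrees with the Grandis cohomology of the constant sheaf $\K$ when $X$ is finite and connected. For general $\M$, a connection $\xi$ as above is equivalent to the function $\nu(\alpha)=\xi_\bullet(\K\alpha)$. The functions that arise are the \define{seminorms} $\nu:H_k(Z)\to\M$, defined by
\[
\nu(0)=0,\qquad \nu(a\alpha+b\beta)\preceq\nu(\alpha)\vee\nu(\beta)\quad(a,b\in\K).
\]
Filter cohomology is the terminal theory with these values on constant sheaves.

\begin{proposition}\label{prop:universal}
Let $\T$ be a functor from pairs to lattices and connections. Any natural transformation $\theta:\T\to\FilH^k$ defined on the full subcategory of constant sheaves over finite connected complexes extends uniquely to all pairs.
\end{proposition}
\begin{proof}
Let $Y$ be any finite connected complex. Morphisms $(f,\varphi):(X,\F)\to(Y,\two)$ correspond to maps of complexes $m:Y\to D\F$, through $m(c)=(fc,\varphi_c^\bullet 0)$. If elements of $\FilH^k(Y;\two)$ are viewed as subspaces of $H_k(Y)$, the induced connection is $N\mapsto m_*^{-1}N$. An extension of $\theta$ must therefore send $a\in\T(X;\F)$ to a set $N$ with
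\begin{equation}\label{eq:universal}
m_*^{-1}N=\theta(\T(m)a)\qquad\text{for all }Y\text{ and }m ,
\end{equation}
where connections act by their lower adjoints. The right sides are compatible with preimage along maps $Y'\to Y$, by naturality. Any two classes that agree in $h_k(D\F)$ already agree in a finite connected subcomplex. Hence \eqref{eq:universal} defines a unique set $N$, and it satisfies (F1).

Now let $Y$ be finite and connected over $X$. The closed cells of $Y$ give connections $\F_\sigma\to\F(Y)$, which form a morphism from $(X,\F)$ to the constant sheaf $\F(Y)$ on $Y$. Let $\xi:\Gr(H_k(Y))\to\F(Y)$ be the image of $a$ under this morphism and $\theta$. The morphism $(X,\F)\to(Y,\two)$ given by $m\in\F(Y)$ factors through this one, by way of the connection $\F(Y)\to\two$ whose upper adjoint sends $0$ to $m$. So $m_*^{-1}N=\xi^\bullet(m)$, and
\[
\{m:m_*\alpha\in N\}={\uparrow}\xi_\bullet(\K\alpha).
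\]
By Lemma~\ref{lem:criterion}, $N$ is a filter. Since \eqref{eq:universal} determines $N$, the assignment $a\mapsto N$ is natural, preserves joins, and extends $\theta$.
\end{proof}

\begin{example}
A sheaf with no nonzero sections can have higher cohomology. Let $X$ be a circle with a pendant edge $e$ joining a vertex $v$ of the circle to a new vertex $w$. Put $\F_v=\{0\prec a\prec1\}$, give $w$ the one-element lattice, and give every other cell $\two$. The restrictions from $v$ preserve $0$ and $1$; they send $a$ to $0$ on the circle and to $1$ on $e$. A section vanishes on $e$, hence at $v$, hence everywhere.

Apart from the component containing the top copy, the only components of $D(\F^I)$ with nonzero $H_1$ are circles indexed by $\two^I\setminus\{1\}$. In $D\F$ there is one such circle, and both subspaces of its $H_1$ give filters. Thus $\FilH^1(X;\F)\cong\two$.
\end{example}

% ======================================================================
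\section{The Cycle Laplacian}
% ======================================================================

\subsection{Definition and Properties}\label{sec:laplacian}

The Tarski Laplacian compares data on two vertices when a single edge makes them homologous. We do the same for $k$-cycles. Fix one representative of each isomorphism class of finite complexes over $X$.

\begin{definition}
A \define{$k$-cycle over $X$} is a pair $\gamma=(Y,\ell)$, where $Y$ is a connected representative of dimension $k$ and $\ell$ is a line in the space $H_k(Y)$ of cellular $k$-cycles of $Y$. The lattice of \define{cycle cochains} is
\[
\Ct^k(X;\F)=\prod_{\gamma=(Y,\ell)}\F(Y).
\]
An \define{elementary relation} consists of
\begin{enumerate}
\item a finite connected complex $W$ over $X$, of dimension at most $k+1$, with at most one $(k+1)$-cell;
\item cycles $\gamma_i=(Y_i,\ell_i)$ and morphisms $g_i:Y_i\to W$ over $X$ for $0\le i\le r$, where $r\in\{0,1,2\}$,
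\end{enumerate}
such that $(g_0)_*\ell_0\subseteq\sum_{i=1}^r(g_i)_*\ell_i$ in $H_k(W)$.
\end{definition}

\begin{definition}
The \define{cycle Laplacian} $\Delta_k:\Ct^k(X;\F)\to\Ct^k(X;\F)$ is
\begin{equation}\label{eq:laplacian}
(\Delta_k\x)_\gamma=\bigwedge\ g_0^\bullet\Big(\bigvee_{i=1}^r (g_i)_\bullet\, x_{\gamma_i}\Big),
\end{equation}
where the meet is over all elementary relations with $\gamma_0=\gamma$.
\end{definition}

The map $\Delta_k$ is order-preserving. The relation of a cycle with itself shows that $\Delta_k\preceq\id$, so the meet with the identity in \eqref{eq:GR} is already built in.

\begin{lemma}\label{lem:degree0}
$\Ct^0(X;\F)=C^0(X;\F)$ and $\Delta_0=\id\wedge L$.
\end{lemma}
\begin{proof}
A $0$-cycle over $X$ is a vertex $v$ of $X$. In a relation, $W$ is a vertex or a closed edge, and $r\ge1$ because a vertex is not null-homologous. If $W$ is a vertex, the term in \eqref{eq:laplacian} is $x_v$. If $W=\bar e$, the terms with $r=1$ are $(\F_{v\fc e})^\bullet(\F_{w\fc e})_\bullet x_w$ for the two endpoints $w$, and each term with $r=2$ lies above one of these. Since upper adjoints preserve meets, the meet of all terms is $x_v\wedge(L\x)_v$.
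\end{proof}

\begin{lemma}\label{lem:fixed}
A cochain $\x$ is fixed by $\Delta_k$ if and only if, for every elementary relation and every $n\in\F(W)$,
\begin{equation}\label{eq:fixed}
x_{\gamma_i}\preceq n\circ g_i\ \text{ for }1\le i\le r\quad\Longrightarrow\quad x_{\gamma_0}\preceq n\circ g_0 .
\end{equation}
\end{lemma}
\begin{proof}
Since $\Delta_k\preceq\id$, being fixed means that $\x\preceq\Delta_k\x$. By adjunction, this says that $(g_0)_\bullet x_{\gamma_0}\preceq\bigvee_{i\geq1}(g_i)_\bullet x_{\gamma_i}$ for every relation. Equivalently, every $n$ above the right side is above the left side. A second use of adjunction gives \eqref{eq:fixed}.
\end{proof}

\subsection{A Fixed Point Theorem}\label{sec:FPT}

By Lemma~\ref{lem:criterion}, a $k$-filter $N$ determines a cycle cochain $\x^N$ through
\begin{equation}\label{eq:xN}
x^N_{(Y,\ell)}\preceq m\iff m_*\ell\subseteq N\qquad(m\in\F(Y)).
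\end{equation}

\begin{theorem}\label{thm:main}
For every cellular sheaf $\F$ of complete lattices on $X$ and every $k\ge0$, the map $N\mapsto\x^N$ is an isomorphism of complete lattices
\[
\FilH^k(X;\F)\ \cong\ \Fix(\Delta_k).
\]
\end{theorem}
\begin{proof}
\emph{The cochain $\x^N$ is fixed.} Take an elementary relation and $n\in\F(W)$. As $W$ is connected, $n_*$ is a linear map from $H_k(W)$ to the homology of one component of $D\F$. By (F1), if $N$ contains $n_*(g_i)_*\ell_i$ for $1\le i\le r$, then it contains $n_*(g_0)_*\ell_0$. This is \eqref{eq:fixed}.

\emph{The map is an order embedding.} Every nonzero element of $h_k(D\F)$ is represented by a cycle in a finite connected $k$-dimensional subcomplex. For $k=0$ take a vertex; for $k\ge1$ join the pieces of the support of a representative by edge paths. So every such element lies in some $m_*\ell$, and \eqref{eq:xN} shows that $\x^N\preceq\x^{N'}$ if and only if $N\supseteq N'$.

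It remains to show that every fixed point $\x$ has the form $\x^N$. For $k=0$ this is the argument of \cite{GR}: the relations over an edge give both inequalities between the two restrictions of $\x$ to that edge. So $\x$ is a section, and Proposition~\ref{prop:zero} supplies $N$. Assume from now on that $k\ge1$.

\emph{Fixed points are compatible with morphisms.} For a nonzero $k$-cycle $z$ of $Y$, write $x(Y,z)=x_{(Y,\K z)}$, and put $x(Y,0)=0$. Let $g:Y\to Y'$ be a morphism of finite connected complexes over $X$ of dimension at most $k$. We claim that
\begin{equation}\label{eq:natural}
x(Y,z)\preceq n\circ g\iff x(Y',g_*z)\preceq n\qquad(n\in\F(Y')).
\end{equation}
If $g_*z\ne0$, apply \eqref{eq:fixed} with $W=Y'$ and $r=1$, once in each direction. If $g_*z=0$, both sides hold; for $z\neq0$ the left side is \eqref{eq:fixed} with $r=0$. In particular, $\x$ is invariant under automorphisms of the chosen representatives. So $x(Y,z)$ is well defined by transport for every $Y$, and \eqref{eq:fixed} and \eqref{eq:natural} hold for all complexes, chosen or not.

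\emph{Construction of $N$.} Let $C$ be a component of $D\F$ and $z$ a cellular $k$-cycle of $C$. Choose a finite connected subcomplex $Y\subseteq C$ of dimension at most $k$ that carries $z$. Its inclusion $\iota_Y$ into $D\F$ is an element of $\F(Y)$. Call $z$ \emph{null} if
\[
x(Y,z)\preceq\iota_Y .
\]
Since $k\ge1$, any two choices of $Y$ lie in a third. By \eqref{eq:natural}, the condition is independent of the choice.

The null cycles form a subspace. Indeed, zero is null and scalar multiples of null cycles are null. If $z,z'$ are null and $z,z',z+z'$ are nonzero, choose $Y$ carrying both, and apply \eqref{eq:fixed} with $W=Y$, $r=2$ and $n=\iota_Y$.

Boundaries are null. For a $(k+1)$-cell $c$ of $C$, let $W=\bar c$ and let $Y$ be its boundary sphere, which is connected. The cycle $\partial c$ vanishes in $H_k(W)$. Apply \eqref{eq:fixed} with $r=0$ and with $n$ the inclusion of $W$.

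The null cycles of $C$ are therefore the full preimage of a subspace of $H_k(C)$. Let $N$ be the union of these subspaces. It satisfies (F1).

\emph{The set $N$ is a filter with $\x^N=\x$.} Let $Y$ be finite and connected of dimension at most $k$. Any $m\in\F(Y)$ factors as $\iota_{Y'}\circ g$, where $Y'$ is its image. So \eqref{eq:natural} gives
\begin{equation}\label{eq:recover}
x(Y,z)\preceq m\iff m_*[z]\in N .
\end{equation}
Now let $Y$ be finite and connected of any dimension, and let $\alpha=[z]\in H_k(Y)$. The skeleton $j:Y^{(k)}\to Y$ is connected, and \eqref{eq:recover} yields
\[
m_*\alpha\in N\iff x(Y^{(k)},z)\preceq m\circ j\iff j_\bullet\, x(Y^{(k)},z)\preceq m .
\]
These $m$ form a principal upset, so $N$ is a filter by Lemma~\ref{lem:criterion}. Comparing \eqref{eq:recover} with \eqref{eq:xN} gives $\x=\x^N$.
\end{proof}

\begin{corollary}
The functor $\FilH^k(X;-)$ preserves products. Every sheaf embeds in a sheaf whose filter cohomology vanishes in all positive degrees.
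\end{corollary}
\begin{proof}
On a product of sheaves, $\Delta_k$ acts factor by factor, which gives the first statement. The restrictions of $\F$ embed it in $\prod_\sigma(\F_\sigma)_{\bar\sigma}$. Each factor has trivial cohomology in positive degrees by Proposition~\ref{prop:constant}.
\end{proof}

\subsection{Harmonic Flow}\label{sec:flow}

Following \cite{GR}, call the sequence $\x,\Delta_k\x,\Delta_k^2\x,\dots$ the \define{harmonic flow} of $\x$.

\begin{proposition}\label{prop:flow}
If the stalks satisfy the descending chain condition, then each coordinate of $\Delta_k^t\x$ is eventually constant. The limit is the greatest fixed point below $\x$.
\end{proposition}
\begin{proof}
Each $\F(Y)$ with $Y$ finite lies in a finite product of stalks, so it satisfies the descending chain condition. Hence each coordinate stabilizes. A relation involves at most three coordinates. Once these have stabilized, \eqref{eq:laplacian} shows that the limit satisfies \eqref{eq:fixed} for that relation. So the limit is fixed. By monotonicity, any fixed point below $\x$ lies below every iterate.
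\end{proof}

Cellular cochains serve as initial conditions. Given $\y\in C^k(X;\F)$, let $\tilde y_{(Y,\ell)}$ be the least $m\in\F(Y)$ whose label is at least $y_\sigma$ on each $k$-cell $(\sigma,\cdot)$ in the support of $\ell$. For $k=0$ we have $\tilde\y=\y$. Although $\Ct^k$ is large, the limit of the flow of $\tilde\y$ is inexpensive to compute.

\begin{theorem}\label{thm:finite}
Suppose that $X$ and all stalks are finite. Put $s=\sum_\sigma|\F_\sigma|^2$ and $b=\sum_{\dim\sigma=k}|\F_\sigma|$.
\begin{enumerate}
\item Theorem~\ref{thm:main} remains true if only complexes $Y$ and $W$ with at most $s$ cells are used in defining $\Ct^k$ and $\Delta_k$.
\item The filter corresponding to $\lim_t\Delta_k^t\tilde\y$ can be computed with a number of field operations polynomial in $s$.
\item If $\K$ has $q$ elements, then $|\FilH^k(X;\F)|\le q^{b^2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
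(1) In the proof of Theorem~\ref{thm:main}, the order embedding and the construction of $N$ use only subcomplexes of $D\F$, which have at most $s$ cells. The last step gives the principal upset property for every connected $Y$ with at most $s$ cells. Applied to the components of $X$ and $D(\F^2)$, this gives (F2) for $|I|\in\{0,2\}$, which suffices by Lemma~\ref{lem:criterion}.

(2) By \eqref{eq:xN}, we have $\x^N\preceq\tilde\y$ exactly when $N$ contains the class of every cycle that lies in one component of $D\F$ and is supported on cells $(\sigma,m)$ with $y_\sigma\preceq m$. We need the smallest such filter. Start with the subspaces spanned by these classes and those of the top copy. In each round, for every component $E$ of $D(\F^2)$, adjoin
\[
\mu_*\big((\pi_1)_*^{-1}N\cap(\pi_2)_*^{-1}N\big),\qquad (\pi_1)_*\mu_*^{-1}N,\qquad(\pi_2)_*\mu_*^{-1}N,
\]
with preimages taken in $H_k(E)$, and pass to spans. Everything adjoined is forced by (F1) and (F2). If a round changes nothing, $N$ is a filter by Lemma~\ref{lem:criterion}. Any other round raises the total dimension, which is at most $\dim H_k(D\F)\le b$. Each round is linear algebra on complexes with at most $s$ cells.

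(3) A filter is determined by its span in $H_k(D\F)$, which is generated by $b$ vectors in a space of dimension at most $b$.
\end{proof}

\begin{example}
Let $X$ be finite and connected, with constant coefficients in a finite chain $\M$. Given $\y\in C^k(X;\M)$, let $N_m\subseteq H_k(X)$ consist of the classes with a representative supported on $\{\sigma:y_\sigma\preceq m\}$. The map $m\mapsto N_m$ is order-preserving and $N_1=H_k(X)$, so it preserves meets. It is therefore the filter sought in part (2), and the flow converges to the seminorm
\[
\nu(\alpha)=\min_{[z]=\alpha}\ \max_{\sigma\in\operatorname{supp}z}y_\sigma .
\]
For $k=0$ this is minimum consensus. In general it is the classical minimax value of a homology class.
\end{example}

In degree zero the running time can be found exactly. Let $X$ be finite and assign an integer $h(v)\ge0$ to each vertex. Consider sequences $v_1,\dots,v_n$ of non-isolated vertices in which consecutive terms are adjacent and each $v$ occurs at most $h(v)$ times. Let $\omega(X,h)$ be the largest possible $n$.

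\begin{theorem}\label{thm:time}
If each vertex stalk $\F_v$ has height at most $h(v)$, then $\Delta_0^{\omega(X,h)}\x$ is a global section for every $\x$. For every $X$ and $h$, some such sheaf and cochain require $\omega(X,h)$ steps.
\end{theorem}
\begin{proof}
Write $\x^t=\Delta_0^t\x$. Since $f^\bullet f_\bullet\succeq\id$ for any connection, $(\Delta_0\x)_v=x_v\wedge\psi_v(\x)$, where $\psi_v$ depends only on the values at the neighbors of $v$. Isolated vertices never change. Suppose that $v$ changes at step $t+1\ge2$. Since $x_v^t\preceq\psi_v(\x^{t-1})$, we must have $\psi_v(\x^t)\ne\psi_v(\x^{t-1})$, so a neighbor of $v$ changed at step $t$. Tracing back from a change at step $n$ gives a walk $v_1,\dots,v_n$ such that the value at $v_t$ strictly decreases at step $t$. Each $v$ occurs at most $h(v)$ times, so $n\le\omega(X,h)$.

Conversely, take an admissible sequence with $n=\omega(X,h)\geq1$. Choose an edge $e_0$ at $v_1$, and edges $e_t$ joining $v_t$ to $v_{t+1}$ for $1\le t<n$. Let $\F_v$ be the chain of final segments of $\{t:v_t=v\}$, ordered by inclusion; its height is at most $h(v)$. Let $\F_e$ be the powerset of $\{t:e_t=e\}$, and give higher cells one-element stalks. The restrictions
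\[
(\F_{v\fc e})_\bullet(S)=\big\{t: e_t=e\text{ and }\{t,t+1\}\cap S\ne\emptyset\big\}
\]
preserve unions. For $0\le j\le n$, put $x^j_v=\{t>j:v_t=v\}$. In this cochain, the index $t$ lies in the restriction to $e_t$ from $v_{t+1}$ exactly when $t\ge j$. It lies in the restriction from the other endpoint exactly when $t>j$. For $j<n$, the only disagreement is thus at $t=j$, and $\Delta_0$ responds by deleting the least element $j+1$ of $x^j_{v_{j+1}}$. Hence $\Delta_0\x^j=\x^{j+1}\ne\x^j$ for all $j<n$.
\end{proof}

For instance, on a star whose vertex stalks have height at most $h$, the flow stops within $2h+1$ steps, however many leaves there are.

% ======================================================================
\section{The Size of a Cohomology Theory}\label{sec:optimal}
% ======================================================================

One would prefer a Laplacian on the cellular cochains $C^k(X;\F)$ themselves. This section shows that they are too few, already for constant sheaves.

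\subsection{Subdivision Forces Homotopy Invariance}

Call $\T$ a \define{finite invariant} if it is a contravariant functor from finite simplicial complexes and simplicial maps to finite lattices and connections, and $\T(\lambda)$ is an isomorphism whenever $X'$ is a subdivision of $X$ and $\lambda:X'\to X$ is a simplicial approximation of the identity. Write $f^*$ for the lower adjoint of $\T(f)$.

For finite $\K$, the functor $\FilH^k(-;\two)$ is a finite invariant. Indeed, as in Proposition~\ref{prop:constant}, it is naturally the product of the lattices $\Gr(H^k(C;\K))$ over the components $C$.

\begin{lemma}\label{lem:homotopy}
A finite invariant extends to a functor on homotopy classes of continuous maps.
\end{lemma}
\begin{proof}
Order the vertices of $X$. Let $P_n$ be the path with vertices $0,\dots,n$, and give $X\times P_n$ the ordered product triangulation. For $n\ge1$, any two of these complexes have isomorphic subdivisions, so $|\T(X\times P_n)|$ is independent of $n$. The inclusions $i_t:X\to X\times P_n$ at the levels $t=0,\dots,n$ induce $n+1$ maps between two finite sets of fixed sizes. For large $n$, there are therefore $s<t$ with $i_s^*=i_t^*$.

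The map $P_n\to P_1$ sending the vertices up to $s$ to $0$ and the others to $1$ induces a simplicial map $X\times P_n\to X\times P_1$. Its composites with $i_s$ and $i_t$ are the two ends of $X\times P_1$. So these ends induce the same map under $\T$. A pair of contiguous maps $X\to Y$ extends to a simplicial map $X\times P_1\to Y$, so contiguous maps agree under $\T$.

We now use simplicial approximation \cite[\S\S3.4--3.5]{Spanier}. Every continuous map $f$ has a simplicial approximation $g$ on an iterated barycentric subdivision $X'$ of its domain. Moreover, two homotopic simplicial maps are joined by a chain of contiguities after composition with an approximation of the identity from a fine enough such subdivision. Hence $f^*=(\lambda^*)^{-1}g^*$, with $\lambda:X'\to X$ approximating the identity, depends only on the homotopy class of $f$ and is functorial.
\end{proof}

\subsection{A Sharp Lower Bound}

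Fix $k\ge1$. Let $S$ be the boundary of the $(k+1)$-simplex, and let $S_n$ be the wedge of $n$ copies of $S$. Say that $\T$ \define{detects the $k$-sphere} if $\T(\mathrm{pt})\to\T(S)$ is not an isomorphism.

\begin{theorem}\label{thm:lower}
If a finite invariant $\T$ detects the $k$-sphere, then there is a prime $p$ such that, for all $n\geq1$,
\[
|\T(S_n)|\ \ge\ |\Gr(\FF_p^n)|\ \ge\ |\Gr(\FF_2^n)|\ \ge\ 2^{\lfloor n^2/4\rfloor}.
\]
For $\K=\FF_2$ and $\T=\FilH^k(-;\two)$, we have $|\T(S_n)|=|\Gr(\FF_2^n)|$ for all $n$.
\end{theorem}
\begin{proof}
The last statement follows from Proposition~\ref{prop:constant}. The second and third inequalities follow by counting reduced row echelon forms. We prove the first.

The map $\T(\mathrm{pt})\to\T(S)$ is split injective, so some $a\in\T(S)$ lies outside its image. Self-maps of $S$ are classified up to homotopy by degree. Using Lemma~\ref{lem:homotopy}, let $a_e$ be the pullback of $a$ along a map of degree $e$. Then $a_0$ comes from $\T(\mathrm{pt})$, so $a_0\ne a_1=a$.

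A vector $u\in\Z^n$ gives a map $S_n\to S$ of degree $u_i$ on the $i$th sphere. A vector $w\in\Z^n$ also gives a map $S\to S_n$ with integral homology class $w$. The composite has degree $w\cdot u$. For $E\subseteq\Z$ and $V\subseteq\Z^n$, put
\[
A(E)=\bigvee_{e\in E}a_e\in\T(S),\qquad B(V)=\bigvee_{u\in V}u^*a\in\T(S_n).
\]
Pullbacks preserve joins, so
\begin{equation}\label{eq:test}
w^*B(V)=A(w\cdot V).
\end{equation}
Set $c=0$ if $a_0\ne A(\Z)$, and $c=1$ otherwise. In both cases $a_c\ne A(\Z)$.

\emph{Choice of the prime.} Suppose that $A(c+e\Z)=A(\Z)$ for every $e\ge1$. For $t\in\Z$, put $V_t=(c,0)+\Z(t,1)$ and $w_t=(1,-t)$. Then $w_t\cdot V_s=c+(s-t)\Z$. By \eqref{eq:test}, $w_t^*B(V_s)$ equals $a_c$ if $s=t$, and $A(\Z)$ otherwise. So the elements $B(V_t)$ are distinct, contradicting the finiteness of $\T(S_2)$.

There is thus a least $e\ge1$ with $A(c+e\Z)\ne A(\Z)$. Clearly $e>1$. Write $e=dp$ with $p$ prime. We claim that
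\begin{equation}\label{eq:gap}
A(c+dp\Z)\ne A(\Z),\qquad A(tc+d\Z)=A(\Z)\quad\text{for all }t\in\Z .
\end{equation}
The first assertion is the choice of $e$. For $c=0$, the second is its minimality. For $c=1$, minimality gives $A(1+d\Z)=A(\Z)=a_0$. Pulling back along a map of degree $t$ gives $A(t+td\Z)=a_0=A(\Z)$. Since $t+td\Z\subseteq t+d\Z$, the claim follows.

\emph{One element for each subspace.} For a subspace $U\subseteq\FF_p^n$, let $\widetilde U\subseteq\Z^n$ be its preimage. Choose a standard basis vector $v_U$, lying outside $U$ if $U$ is proper. Put
\[
b_U=B\big(c\,v_U+d\,\widetilde U\big).
\]
Let $U\neq U'$, named so that $U'\not\subseteq U$. Then $U$ is proper. The vectors $w\in U^\perp$ with $w\cdot v_U=1$ form an affine hyperplane of $U^\perp$ that misses the origin, so they span $U^\perp$. Since $U^\perp\not\subseteq U'^\perp$, one of them does not annihilate $U'$. Lift it to $w\in\Z^n$ with $w\cdot v_U=1$. Both $\widetilde U$ and $\widetilde U'$ contain $pv_U$, so
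\[
w\cdot\widetilde U=p\Z,\qquad w\cdot\widetilde U'=\Z .
\]
By \eqref{eq:test} and \eqref{eq:gap},
\[
w^*b_U=A(c+dp\Z)\ \ne\ A(\Z)=A\big((w\cdot v_{U'})c+d\Z\big)=w^*b_{U'} .
\]
Hence $U\mapsto b_U$ is injective.
\end{proof}

\begin{corollary}\label{cor:nogo}
Let $\M$ be a finite lattice and $k\ge1$. No finite invariant that detects the $k$-sphere is, for every $X$, in bijection with a subset of $C^k(X;\M)$. In particular, none is the fixed point set of an operator on cellular cochains.
\end{corollary}
\begin{proof}
We have $|C^k(S_n;\M)|=|\M|^{(k+2)n}$, which is less than $2^{\lfloor n^2/4\rfloor}$ for large $n$.
\end{proof}

The operator is not assumed to be local, order-preserving, or natural, and the same count excludes any scheme with a bounded number of states per cell. Recording a class on a complex with $n$ cells takes on the order of $n^2$ bits in the worst case. By Theorem~\ref{thm:finite}(3), that many suffice for filter cohomology over a fixed finite field, for all sheaves with stalks of bounded size.

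\subsection{Exactness}

Filter cohomology has no Mayer--Vietoris sequence that is exact in the sense of Grandis \cite{Grandis}. Neither does any theory with $H^0=\Gamma$ whose $H^1$, with coefficients in $\two$, vanishes on arcs but not on the circle. Exactness of consecutive connections $f,g$ means that $f_\bullet(1)=g^\bullet(0)$. Cover the circle by arcs $A$ and $B$, and consider
\[
\Gamma(A;\two)\times\Gamma(B;\two)\longrightarrow\Gamma(A\cap B;\two)\longrightarrow H^1(S^1;\two)\longrightarrow 0 .
\]
The first map, the join of the restrictions, sends $1$ to $1$. Exactness at the second term makes the connecting map zero. Exactness at the third term then makes $H^1(S^1;\two)$ trivial.

% ======================================================================
\section{Summary}\label{sec:summary}
% ======================================================================

Table~\ref{table} sets filter cohomology beside the Tarski and Grandis cohomologies of \cite{GR}. Like the first, it applies to all sheaves of complete lattices, extends global sections, and is computed by diffusion. Like the second, it is a topological invariant. Corollary~\ref{cor:nogo} shows that a functorial theory which detects spheres can combine these properties only by leaving the cellular cochains.

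\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
 & Tarski, $\TarH^k$ & Grandis, $\GraH^k$ & Filter, $\FilH^k$\\
\hline
input sheaf & lattices & vector spaces & lattices\\
\hline
degree zero & sections & subspaces of sections & sections\\
\hline
subdivision invariant & only for $k=0$ & yes & yes\\
\hline
$k$-sphere, $k\geq1$ & $\two^{\{k\text{-cells}\}}$ & $\two$ & $\two$\\
\hline
wedge of $n$ such spheres & $\two^{\{k\text{-cells}\}}$ & $\Gr(\K^n)$ & $\Gr(\K^n)$\\
\hline
\end{tabular}
\caption{Three cohomologies. The last two rows use the constant sheaf $\two=\Gr(\K)$.}
\label{table}
\end{table}

\end{document}
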